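\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\lr}{\longrightarrow}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\ba}{{\mathbb A}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\fm}{{\mathfrak M}}
\newcommand{\fu}{{\mathfrak U}}
\newcommand{\fv}{{\mathfrak V}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
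\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal families for principal bundles on surfaces]
{Universal families and their Brauer obstructions for principal
bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a connected almost simple complex algebraic group and $S$ a
smooth complex projective surface. Consider the moduli space of stable
principal $H$-bundles over $S$ with only central automorphisms, with a
fixed algebraic class in $H^2(S,\pi_1(H))$ and a large instanton number
$c$. We show that it carries a universal bundle in exactly two cases:
either $H$ is adjoint, or $H$ is a symplectic group, $c$ is odd and the
canonical bundle of $S$ has a square root. For simply connected $H$ we
also compute the indices of the Brauer classes which obstruct a universal
bundle over a dense open subset.
\end{abstract}

\maketitle

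\section{Introduction}

Let $S$ be a smooth connected complex projective surface with an ample
divisor $\Theta$. Stability will always mean slope stability with respect
to $\Theta$. By Mukai's criterion, the moduli space of stable vector
bundles over $S$ of rank $n$, trivial determinant and second Chern class
$c$ has a universal vector bundle when $n$ and $c$ are coprime (see
\cite[Section 4.6]{HL}).

Over a curve the corresponding question has a complete answer for every
structure group. Non-existence for vector bundles in the non-coprime case
is due to Newstead and Ramanan \cite{Ne, Ra}. Balaji, Biswas, Nagaraj and
Newstead showed that topologically trivial bundles for a semisimple group
admit a universal family only when the group is adjoint \cite{BBNN}.
Biswas and Hoffmann found the order of the obstruction for all reductive
groups and all topological types \cite{BH}; see also \cite{BHo}, and
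\cite{BCD} for the index in the symplectic and orthogonal cases. Here we
take up the problem for principal bundles over $S$.

Let $H$ be a connected almost simple algebraic group over $\bc$, with
centre $Z(H)$, simply connected cover $G$ and dual Coxeter number
$h^\vee$. A principal $H$-bundle $E$ over $S$ has two invariants: the
obstruction $w(E)\in H^2(S,\pi_1(H))$ to lifting it to $G$, and the
\textit{instanton number}
\[
c(E)\,=\,c_2(\ad E)/2h^\vee .
\]
For $\SL(n)$ and $\Sp(2n)$, the latter is the second Chern class of the
standard vector bundle. We call a class $w\in H^2(S,\pi_1(H))$
\textit{algebraic} if $w=w(E_0)$ for a bundle $E_0$ induced from an
algebraic principal bundle for a maximal torus. The zero class is
algebraic, and so is every class if $p_g(S)=0$ and $H^3(S,\bz)$ is
torsion-free. The instanton numbers of bundles with this class $w$ lie in
$c(E_0)+\bz$, and $c$ will always be taken from that set.

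Moduli spaces of stable $H$-bundles over $S$ are constructed in
\cite{GS}; see \cite{Ba} for non-emptiness. Let
\[
\cm'\,=\,\cm'_S(H,w,c)
\]
be the open subscheme parametrising the stable bundles $E$ with invariants
$(w,c)$ and $\Aut(E)=Z(H)$. By a \textit{universal bundle} for a subscheme
$U\subset\cm'$ we mean an $H$-bundle over $S\times U$ whose restriction to
$S\times\{u\}$ represents $u$, for each closed point $u$ of $U$.

Our first result is the following. We count $\SL(2)=\Sp(2)$ among the
symplectic groups.

\begin{theorem}\label{thm1}
Assume that $w$ is algebraic. For all sufficiently large $c$, the space
$\cm'_S(H,w,c)$ is non-empty, and it has a universal bundle if and only if
one of the following holds:
\begin{enumerate}
\item $Z(H)$ is trivial;
\item $H=\Sp(2n)$, the number $c$ is odd, and $K_S$ has a square root.
\end{enumerate}
\end{theorem}

The second result measures the failure at the generic point. The stack
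$\fm'$ of the bundles in $\cm'$ is a $Z(H)$-gerbe over $\cm'$. So every
character $\chi$ of $Z(H)$ gives a Brauer class $\alpha_\chi$ over the
function field of each irreducible component of $\cm'_{\rm red}$. Its
index is the least generic rank of a coherent sheaf on the gerbe on which
$Z(H)$ acts by $\chi$, sheaves of rank zero being excluded \cite{Li}. We
write $a_{(2)}$ for the largest power of $2$ dividing $a$.

\begin{theorem}\label{thm2}
Let $H=G$ be simply connected, and let $\chi$ be a non-trivial character of
its centre. Define $i(\chi,c)$ by the table below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
G & \chi \text{ is the central character of} & i(\chi,c)\\ \hline
\SL(n) & \bigwedge^j\bc^n & \gcd(n,c)/\gcd(n,c,j)\\
\Sp(2n) & \bc^{2n} & \gcd(2n,c)_{(2)}\\
\Spin(n),\ n\geq 7 & \text{a (half-)spin module of dimension } 2^r
 & 2^{r-2}\gcd(4,c)\\
\Spin(2n),\ n\geq 4 & \bc^{2n} & \gcd(2n,2c)_{(2)}\\
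E_6 & \text{a minuscule module} & 3\gcd(9,c)\\
E_7 & \text{the minuscule module} & 4\gcd(2,c)
\end{array}
\]
On every component of $\cm'_S(G,0,c)$, the index of $\alpha_\chi$ divides
$i(\chi,c)$. For all sufficiently large $c$ there is a generically smooth
component on which the index of $\alpha_\chi$ equals $i(\chi,c)$ for every
non-trivial $\chi$.
\end{theorem}

Note that the table does not involve the surface. In particular,
$\alpha_\chi\neq 0$ outside types $A$ and $C$, whatever the large number
$c$ may be.

Over a curve one can test a universal family near a very symmetric bundle,
such as the trivial one, because the stack of bundles is smooth. Over a
surface with $p_g>0$, any bundle with infinitely many automorphisms has
$H^2(\ad E)\neq 0$. We get around this by degenerating $S$ to the union of
a blow-up of $S$ and some planes. On that union we write down a family of
bundles which is parametrised by a smooth variety and is unobstructed
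outside codimension two. The obstruction to a universal bundle specialises
to this variety, where it can be computed from the root system.

\begin{remark}
Several ingredients are borrowed. The degeneration is an algebraic form of
the gluing of instantons by Taubes \cite{Ta}; compare \cite{Gi, MTT}. The
use of the long root $\SL(2)$ goes back to \cite{AHS}, and local
modifications are used to kill obstruction spaces in \cite{dJ}. Arguments
with central weights are taken from \cite{DN, BH}, and the reduction of an
index to orbits of weights is modelled on \cite{Me}. The spin condition and
the parity of $c_2$ are known to govern the low degree topology of the
space of irreducible ${\rm SU}(2)$-connections on a simply connected
four-manifold \cite{FS, AMR}. The double cover in Section \ref{s2} is an
algebraic counterpart of the real determinant line used in that setting.
\end{remark}

\begin{remark}
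The results do not cover small $c$, non-algebraic classes $w$, or groups
with several simple factors. The index is computed only for simply
connected groups. Nothing is proved here about the rationality of the
moduli spaces.
\end{remark}

\section{Existence of a universal bundle}\label{s2}

The group $Z(H)$ acts by automorphisms on every $H$-bundle. It therefore
acts on any coherent sheaf, and on any torsor, over a stack of
$H$-bundles. We say that the sheaf or torsor has \textit{weight} $\chi$ if
this action is through the homomorphism $\chi$. Every coherent sheaf is the
direct sum of its parts of the various weights. The weight of a torsor
under a finite abelian group is locally constant.

\begin{lemma}\label{torsor}
Let $U\subset\cm'$ be open, and let $\fm'_U\subset\fm'$ be its inverse
image. If there is a $Z(H)$-torsor over $\fm'_U$ whose weight is the
identity of $Z(H)$, then $U$ has a universal bundle. The converse holds
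when $U$ is reduced.
\end{lemma}

\begin{proof}
\'Etale locally on $U$, the gerbe is $U\times BZ(H)$. Hence the total space
of such a torsor maps isomorphically to $U$. This gives a section of
$\fm'_U\to U$, and so a universal bundle.

Conversely, a universal bundle defines a morphism $U\to\fm'_U$. Its
composition with $\fm'_U\to U$ is the identity on closed points, and hence
is the identity if $U$ is reduced. The sheaf of isomorphisms from the
pull-back of the universal bundle to the tautological bundle over
$S\times\fm'_U$ is then a torsor of the required weight.
\end{proof}

\begin{theorem}\label{exist}
In each of the two cases of Theorem \ref{thm1}, there is a universal bundle
for $\cm'$. No lower bound on $c$ is needed.
\end{theorem}

\begin{proof}
If $Z(H)$ is trivial, this is immediate from Lemma \ref{torsor}.

Suppose that $H=\Sp(2n)$, that $c$ is odd and that
$\kappa^{\otimes 2}\cong K_S$. Let $\mathcal E$ be the tautological
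symplectic vector bundle over $S\times\fm'$, and let $q$ be the projection
to $\fm'$. By Grothendieck duality, the perfect complex
${\mathcal K}=Rq_*({\mathcal E}\otimes\kappa)$ satisfies
${\mathcal K}\cong{\mathcal K}^\vee[-2]$. Taking determinants, we obtain a
trivialisation of $(\det{\mathcal K})^{\otimes 2}$. The local sections of
$\det{\mathcal K}$ with square $1$ form a $\mu_2$-torsor over $\fm'$.

By Riemann--Roch, the rank of $\mathcal K$ is $2n\,\chi(S,\kappa)-c$, which
is odd. So $-1\in Z(H)$ acts on $\det{\mathcal K}$ as $-1$, and Lemma
\ref{torsor} applies.
\end{proof}

\section{Bundles on a degenerate surface}\label{s3}

Let $T\subset H$ be a maximal torus, $W$ the Weyl group and $\theta$ the
highest root. Let $X_\theta$ span the root space $\fg_\theta$ of the Lie
algebra $\fg$. Let
\[
\rho\,:\,\SL(2)\,\lr\,H
\]
be the homomorphism attached to $\theta$. As an $\SL(2)$-module, $\fg$ is
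the sum of ${\mathfrak{sl}}(2)$, copies of $\bc^2$ and copies of the
trivial module. The Dynkin index of $\rho$ is one, which means that
extension of structure group by $\rho$ preserves instanton numbers.

Let $L\subset G$ be the centraliser of the coroot $\theta^\vee$. It is
connected, and it acts on the line $\fg_\theta$ by a character, again
denoted by $\theta$. Put
\[
C\,=\,\ker(\theta:L\to\gm),\qquad \Omega\,=\,G/C .
\]
We have $L=\theta^\vee(\gm)\cdot C$. The group $C$ acts trivially on
$\fg_{\pm\theta}$, so it centralises $\rho$. Thus a point $gC\in\Omega$
determines the homomorphism $\rho_g=g\rho g^{-1}$ and the vector
$\Ad(g)X_\theta$. Since $Z(G)\subset C$, the group $H$ acts on $\Omega$,
with $Z(H)$ acting trivially. Note also that $\Omega$ is the complement of
the zero section in the line bundle
\begin{equation}\label{obar}
\ol\Omega\,=\,G\times^L\fg_\theta\,\lr\,G/L .
\end{equation}

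\begin{lemma}\label{pi1}
The variety $\Omega$ is simply connected unless $G=\Sp(2n)$. In that case
$\pi_1(\Omega)=\bz/2$, and the inclusion of $L/C\cong\gm$ in $\Omega$ is
surjective on fundamental groups.
\end{lemma}

\begin{proof}
As $G$ is simply connected, $\pi_1(\Omega)=\pi_0(C)$. As $L$ is connected,
$\pi_1(L/C)$ surjects onto $\pi_0(C)$. The order of $\pi_0(C)$ is the
largest integer dividing $\theta$ in the character group of $L$, and that
group is a saturated sublattice of the weight lattice. In type $C_n$,
$n\geq1$, the highest root is twice a fundamental weight. In all other
types it is a fundamental weight or a sum of two distinct ones.
\end{proof}

We now fix the following data:
\begin{enumerate}
\item a smooth curve $D\in|2a\Theta|$ of genus at least four, for some $a>0$;
\item an $H$-bundle $E_0$ with $w(E_0)=w$, induced from a $T$-bundle;
\item a dense open subset $S_1\subset S\setminus D$ with a trivialisation
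of this $T$-bundle;
\item a dense open subset $S_2\subset S_1$ with a trivialisation of the
tangent bundle.
\end{enumerate}
If $w=0$, we take $E_0$ trivial and $S_1=S\setminus D$, and we put $A=H$.
Otherwise we put $A=T$. In both cases $A$ acts on $E_0$ by automorphisms
which are constant in the trivialisation over $S_1$. Set
\[
\delta\,=\,\dim H^0(S,\ad E_0\otimes K_S(D)).
\]

For $x\in S$, let $P_x$ be the plane of lines in $T_xS\oplus\bc$. The two
projections give maps $u:\co(-1)\to T_xS\otimes\co$ and $z:\co(-1)\to\co$.
The first vanishes at a point $o$, and the second along the line
$\ell_x=\bp(T_xS)$. Define a rank two vector bundle $V$ on $P_x$ by
\[
0\lr\co(-2)\xrightarrow{\,(u,z^2)\,}(T_xS\otimes\co(-1))\oplus\co
\lr V\lr 0 .
\]
The Koszul complex of $u$ gives an exact sequence
\begin{equation}\label{serre}
0\lr\co\lr V\lr \textstyle\bigwedge^2T_xS\otimes{\mathcal I}_o\lr 0 .
\end{equation}
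So $\det V=\bigwedge^2T_xS\otimes\co$ and $c_2(V)=1$. From the definition,
$V|_{\ell_x}$ is canonically $\co\oplus(\bigwedge^2T_xS\otimes\co)$, while
the restriction of $V$ to a line through $o$ is $\co(1)\oplus\co(-1)$.

\begin{lemma}\label{plane}
Let $F$ be an $H$-bundle obtained from $V$, with a trivialisation of
$\det V$, by extending the structure group by some $\rho_g$. Then
$H^0(P_x,\ad F(-1))=0$. An automorphism of $F$ which is the identity over
$\ell_x$ is the identity.
\end{lemma}

\begin{proof}
By \eqref{serre} we have $H^0(V(-1))=0$. Tensoring \eqref{serre} with
$V(-1)$ then gives $H^0(V\otimes V(-1))=0$. The first assertion follows
from the decomposition of $\fg$ under $\SL(2)$.

An automorphism of $F$ has constant characteristic polynomial in a faithful
representation. If it is the identity over $\ell_x$, it is therefore
unipotent everywhere. Its logarithm is a section of $\ad F(-1)$, and hence
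is zero.
\end{proof}

Let $x_1,\dots,x_s$ be distinct points of $S\setminus D$. Let
$b:\wt S\to S$ be their blow-up, with exceptional curves $e_i$. Blowing up
the points $(x_i,0)$ in $S\times\ba^1$ gives a degeneration of $S$ to the
normal crossing surface
\begin{equation}\label{snc}
\wt S\,\cup\,P_{x_1}\cup\dots\cup P_{x_s},
\end{equation}
in which $e_i$ is glued to $\ell_{x_i}$. We construct $H$-bundles on
\eqref{snc} by starting with $b^*E_0$ and treating each point in one of
two ways.

\medskip\noindent\textit{Points of the first kind.}
Let $K^\times\to S_1$ be the bundle of non-zero vectors in $K_S$. Take
$\omega\in K^\times$ over $x$, and $gC\in\Omega$. The form $\omega$
trivialises $\det V$, and it trivialises $V|_{\ell_x}$ as an
$\SL(2)$-bundle. Extending the structure group by $\rho_g$ gives an
$H$-bundle $F(\omega,gC)$ on $P_x$ with a trivialisation over $\ell_x$. We
glue it to $b^*E_0$, which is trivialised along the exceptional curve.

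Multiplication by $\tau^{-1}\in\bc^*$ is an isomorphism of $\SL(2)$-bundles
from $(V,\omega)$ to $(V,\tau^2\omega)$. In the trivialisations over
$\ell_x$ it is the matrix ${\rm diag}(\tau^{-1},\tau)$. Hence there is an
isomorphism
\[
F(\omega,gC)\,\cong\,F(\tau^2\omega,\,g\theta^\vee(\tau)C)
\]
which respects the trivialisations. It is unique by Lemma \ref{plane}. So
these bundles descend to a family parametrised by
\[
Y_1\,=\,(K^\times\times\Omega)/\!\sim,\qquad
(\omega,gC)\sim(\theta(l)\omega,\,glC)\quad\text{for } l\in L .
\]
This is a Zariski locally trivial fibre bundle over $S_1$ with fibre
$\Omega$. Over $S_2$ it is $S_2\times\Omega$.

\medskip\noindent\textit{Points of the second kind.}
These are parametrised by $Y_2=S_2\times\Omega$. For $x\in S_2$, the pair
$(P_x,\ell_x)$ is identified with a fixed pair $(\bp^2,\ell)$. Translating
$V$ by a projective transformation, we fix an $\SL(2)$-bundle $V'$ on
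$\bp^2$ together with an isomorphism of $\SL(2)$-bundles
$V'|_\ell\cong\co(-1)\oplus\co(1)$.

Take $(x,gC)\in Y_2$, and let $e$ be the exceptional curve over $x$. The
$H$-bundle induced by $\rho_g$ from $\co(e)\oplus\co(-e)$ is canonically
trivial away from $e$. We may therefore replace $b^*E_0$ by it in a
neighbourhood of $e$. Then we glue in, along $e$, the bundle on $P_x$
induced by $\rho_g$ from $V'$.

\medskip
Take $m\geq0$ points of the first kind and $N$ of the second kind. Put
\[
Y\,=\,Y_1^m\times Y_2^N,\qquad \Sigma\,=\,{\mathfrak S}_m\times{\mathfrak S}_N .
\]
For $y\in Y$ whose base points in $S$ are distinct, we have constructed a
surface $S_y$ as in \eqref{snc} and an $H$-bundle $E_y$ over it. The
construction works in families and is equivariant for $A\times\Sigma$. The
subgroup $Z(H)\subset A$ acts trivially on $Y$, and it acts on $E_y$ by the
central automorphisms.

\begin{lemma}\label{vanish}
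Assume that $N>\delta$. There is an $(A\times\Sigma)$-invariant open subset
$Y^\circ\subset Y$, with complement of codimension at least two, such that
each $y\in Y^\circ$ has distinct base points and satisfies
\[
H^2(S_y,\ad E_y(-D))\,=\,0 .
\]
\end{lemma}

\begin{proof}
The locus where two base points coincide has codimension two. Let $y$ lie
outside it. By Serre duality we must consider a section $\sigma$ of
$\ad E_y\otimes\omega_{S_y}(D)$. The dualising sheaf restricts to $\co(-2)$
on each plane, so $\sigma$ vanishes on all the planes by Lemma \ref{plane}.
Hence $\sigma$ is a section over $\wt S$ of
\[
\ad E_y\otimes K_{\wt S}(D)\,=\,\ad E_y\otimes b^*K_S(D+\textstyle\sum e_i).
\]
Away from the exceptional curves it is a section of
$\ad E_0\otimes K_S(D)$. This extends to a section $\varphi$ over all of
$S$, and $\varphi$ determines $\sigma$.

Let $(x_i,g_iC)$ be a point of the second kind. Near $e_i$, the line
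$\Ad(g_i)\fg_{-\theta}$ contributes the summand $\co(-2e_i)$ to $\ad E_y$.
The corresponding component of $\sigma$ is a local section of
$b^*K_S(-e_i)$, so that component of $\varphi$ vanishes at $x_i$. In terms
of the Killing form,
\begin{equation}\label{cond}
\big(\varphi(x_i),\,\Ad(g_i)X_\theta\big)\,=\,0 .
\end{equation}
The orbit of $X_\theta$ spans $\fg$. So for a fixed $\varphi\neq0$,
equation \eqref{cond} defines a proper closed subset of the irreducible
variety $Y_2$, and the $N$ equations together define a subset of
codimension at least $N$ in $Y_2^N$. Now let $\varphi$ vary in a projective
space of dimension $\delta-1$. The set of $y$ for which the $N$ equations
have a common solution $\varphi\neq 0$ is closed and invariant, and its
codimension is at least $N-\delta+1\geq2$. Removing it gives $Y^\circ$.
\end{proof}

Recall that a bundle over a curve is \textit{regularly stable} if it is
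stable and its automorphism group is the centre.

\begin{lemma}\label{restrict}
Let $E$ be an $H$-bundle over $S$ such that $E|_D$ is regularly stable.
Then $E$ is stable and $\Aut(E)=Z(H)$.
\end{lemma}

\begin{proof}
Consider a reduction of $E$ to a maximal parabolic subgroup, defined
outside a finite set. It gives a line bundle $\mathcal L$ with a map to the
bundle associated to a highest weight module, and this map vanishes only
on a finite set. The saturation of ${\mathcal L}|_D$ comes from a reduction
of $E|_D$, so it has negative degree. Hence ${\mathcal L}\cdot\Theta<0$,
and $E$ is stable.

After multiplication by a central element, an automorphism of $E$ is the
identity over $D$. As in Lemma \ref{plane}, it is unipotent, and its
logarithm is a section of $\ad E$ vanishing on $D$. The bundle $\ad E|_D$
is semistable of degree zero, so $H^0(D,\ad E(-jD)|_D)=0$ for all $j\geq1$.
The logarithm thus vanishes to infinite order along $D$, and it is zero.
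\end{proof}

Let $B$ be the quotient by $\Sigma$ of the space of $m+N$ distinct ordered
points of $S\setminus D$. The degenerations above form a flat projective
family of surfaces over $B\times\ba^1$, which contains
$D\times B\times\ba^1$ as a relative Cartier divisor. Let $t$ be the
coordinate on $\ba^1$. The $H$-bundles on the fibres of this family form an
algebraic stack, locally of finite type (see \cite{Wa}). Let $\fu$ be the
open substack on which $H^2(\ad E(-D))=0$, and let $\fv\subset\Bun_H(S)$ be
the open substack defined by the same condition. Then
\[
\fu|_{t\neq0}\,=\,B\times\gm\times\fv .
\]

\begin{proposition}\label{special}
Assume that $N>\delta$, and put $c=c(E_0)+m+2N$. There exist a connected
component $\fv_0$ of $\fv$ and an open substack $\fu_0\subset\fu$ with the
following properties.
\begin{enumerate}
\item The stack $\fv_0$ is smooth, and it has an open substack $\fv_0'$,
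with complement of codimension at least two, which is open in the stack
$\fm'$ for the invariants $(w,c)$.
\item The stack $\fu_0$ is smooth and irreducible, with
$\fu_0|_{t\neq0}=B\times\gm\times\fv_0$. The equation $t=0$ defines a
smooth irreducible divisor in $\fu_0$.
\item The bundles $E_y$ define a morphism
\[
j\,:\,[Y^\circ/(A\times\Sigma)]\,\lr\,\fu_0|_{t=0}
\]
which is compatible with the actions of $Z(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given infinitesimal deformations of the surface and of $E|_D$, the
obstruction to a compatible deformation of $E$ lies in $H^2(\ad E(-D))$.
Therefore the morphism
\begin{equation}\label{smooth}
\fu\,\lr\,B\times\ba^1\times\Bun_H(D)
\end{equation}
is smooth. Since $\Bun_H(D)$ is smooth, so are $\fu$, $\fu|_{t=0}$ and
$\fv$.

By Lemma \ref{vanish}, the bundles $E_y$ define a morphism $j$ to
$\fu|_{t=0}$, and its source is connected. Take the connected component of
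$\fu$ containing the image of $j$. Remove from it the components of the
divisor $t=0$ which miss that image, and call the result $\fu_0$. The open
part $\fu_0|_{t\neq0}$ is non-empty and irreducible, and it is a union of
components of $B\times\gm\times\fv$. So it equals $B\times\gm\times\fv_0$
for a component $\fv_0$ of $\fv$. This proves (2) and (3).

We next compute the invariants of the bundles in $\fv_0$. Restriction to
the complement of small balls around the points $x_i$ is injective on
$H^2(S,\pi_1(H))$. On this complement, a small deformation of $E_y$ is
topologically isomorphic to $E_0$. Hence its class is $w$. The degree of
$c_2(\ad E)$ is constant in flat families, so we may compute it on the
components of $S_y$. Each of the $m+N$ planes contributes $c_2(V)=1$ to the
instanton number. Each modification along a curve $e$ of the second kind is
local near $e$, and it adds $c_2(\co(e)\oplus\co(-e))=-e^2=1$ to $c(E_0)$.
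The total is $c(E_0)+m+2N$.

Finally, since $D$ has genus at least four, the regularly stable bundles
form an open substack of $\Bun_H(D)$ whose complement has codimension at
least two \cite[Proposition 2.3 and Theorem 2.5]{BH}. Let $\fv'_0$ be its
inverse image in $\fv_0$. Then (1) follows from the smoothness of
\eqref{smooth} and from Lemma \ref{restrict}.
\end{proof}

We write $\cm'_0$ for the image of $\fv_0'$ in $\cm'$. It is a non-empty,
smooth and irreducible open subset.

\section{Nonexistence of a universal bundle}\label{s4}

In this section $N$ is a fixed even integer greater than $\delta$, and
$c\geq c(E_0)+2N$. We apply Proposition \ref{special} with
$m=c-c(E_0)-2N$. Assume that $Z(H)$ is non-trivial, and choose a surjection
$\chi:Z(H)\to\mu_p$ with $p$ prime.

\begin{lemma}\label{transfer}
If $\cm'_0$ has a universal bundle, then there is an
$(A\times\Sigma)$-equivariant $\mu_p$-torsor over $Y$ on which $Z(H)$ acts
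by $\chi$.
\end{lemma}

\begin{proof}
Lemma \ref{torsor} gives a $\mu_p$-torsor of weight $\chi$ over $\fv_0'$.
By purity of the branch locus, a finite \'etale cover extends uniquely
across a closed subset of codimension at least two in a smooth variety. By
descent, the same holds for smooth stacks. So the torsor extends to
$\fv_0$. We pull it back to $\fu_0|_{t\neq0}$.

Its residue along the smooth irreducible divisor $t=0$ is an element of
$\bz/p$. The torsor of $p$-th roots of $t$ has residue $1$ and trivial
weight. After twisting by a suitable power of it, our torsor extends to
$\fu_0$, and it still has weight $\chi$. Now pull it back by $j$, and
extend it from $[Y^\circ/(A\times\Sigma)]$ to $[Y/(A\times\Sigma)]$ by
purity.
\end{proof}

\begin{proposition}\label{monodromy}
Suppose that a torsor $\mathcal P$ as in Lemma \ref{transfer} exists. Then
$H=\Sp(2n)$, the number $c$ is odd, and $K_S$ has a square root.
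\end{proposition}

\begin{proof}
Choose $\zeta\in Z(H)$ with $\chi(\zeta)\neq1$, and a path in $T$ from $1$
to $\zeta$. Applied to a point of $Y$, this path gives a loop $\gamma$.
Applied to a point of $\mathcal P$, it gives a lift of $\gamma$ which does
not close up. So $\mathcal P$ has non-trivial monodromy along $\gamma$.

The action of $T$ does not move the base points in $S$. Hence $\gamma$ is
homotopic to a product of $m+N$ loops, one in a fibre $\Omega$ of each
factor of $Y$. In particular $\Omega$ is not simply connected, and
$G=\Sp(2n)$ by Lemma \ref{pi1}. As $Z(H)$ is non-trivial, it follows that
$H=G$ and $p=2$. Moreover $w=0$, so $E_0$ is trivial and
$S_1=S\setminus D$.

Consider the monodromy of $\mathcal P$ along the generator of
$\pi_1(\Omega)=\bz/2$ in a given factor. By $\Sigma$-equivariance, it takes
the same value $\epsilon_1\in\bz/2$ on all the factors $Y_1$, and the same
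value $\epsilon_2$ on all the factors $Y_2$. The $m+N$ loops are orbits of
one path in the connected space $\Omega$, so they have the same class in
$\pi_1(\Omega)$. This class must be the generator, and
\[
m\epsilon_1+N\epsilon_2\,\neq\,0\quad\text{in }\bz/2 .
\]
Since $N$ is even, $m$ is odd and $\epsilon_1\neq0$. Thus $c=m+2N$ is odd.

Restrict $\mathcal P$ to one factor $Y_1$, keeping the other coordinates
fixed, and pull it back by
\[
K^\times\,\lr\,Y_1,\qquad \omega\,\longmapsto\,[\omega,C].
\]
This map identifies each fibre of $K^\times$ with $L/C\subset\Omega$. By
Lemma \ref{pi1}, we obtain a class in $H^1(K^\times,\bz/2)$ which is
non-zero on the fibres. The Gysin sequence then shows that $c_1(K_S)$
vanishes in $H^2(S\setminus D,\bz/2)$.

The kernel of the restriction map from $H^2(S,\bz/2)$ to this group is
generated by the class of $D$, which is zero because $D\in|2a\Theta|$.
Hence $c_1(K_S)$ is divisible by $2$ in $H^2(S,\bz)$. By the Lefschetz
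theorem on $(1,1)$-classes and the divisibility of ${\rm Pic}^0(S)$, the
line bundle $K_S$ has a square root.
\end{proof}

Lemma \ref{transfer} and Proposition \ref{monodromy} give the next
statement. Together with Theorem \ref{exist}, it proves Theorem \ref{thm1}.

\begin{theorem}\label{nonexist}
Let $c\geq c(E_0)+2\delta+4$. Then $\cm'$ is non-empty. Outside the two
cases of Theorem \ref{thm1}, even its smooth open subset $\cm'_0$ has no
universal bundle.
\end{theorem}

\section{Index of the obstruction}\label{s5}

From now on $H=G$ is simply connected. Thus $w=0$, the bundle $E_0$ is
trivial, and $A=G$. A sheaf of weight $\chi$ over the generic point of the
gerbe is a module over a division algebra with class $\pm\alpha_\chi$. So
its rank is a multiple of $\ind(\alpha_\chi)$, and this value is attained
\cite{Li}.

\begin{lemma}\label{upper}
On every component of $\cm'$, the index of $\alpha_\chi$ divides
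$i(\chi,c)$.
\end{lemma}

\begin{proof}
Let $R$ be a $G$-module with central character $\chi$ and Dynkin index
$d_R$, so that $c_2(E(R))=d_Rc$. The fibre of $E(R)$ at a point of $S$, and
the complex $R\Gamma(S,E(R))$, define perfect complexes of weight $\chi$ on
$\fm'$. Their ranks are $\dim R$ and $\chi(\co_S)\dim R-d_Rc$. Hence
\[
\ind(\alpha_\chi)\ \text{ divides }\ \gcd(\dim R,\,d_Rc).
\]
For the modules in the last five rows of the table, the pairs
$(\dim R,d_R)$ are
\[
(2n,1),\quad(2^r,2^{r-2}),\quad(2n,2),\quad(27,6),\quad(56,12).
\]
In these cases $Z(G)$ is a $p$-group for a single prime $p$, so the index
is a power of $p$. This gives the stated bounds.

For $\SL(n)$, the standard module shows that the class $\alpha$ with $j=1$
has index dividing $\gcd(n,c)$. The bound for $j\alpha$ follows from
Albert's theorem that $\ind(j\alpha)$ divides
$\ind(\alpha)/\gcd(\ind(\alpha),j)$ (see \cite[Chapter 5]{Sa}).
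\end{proof}

For the lower bound, fix $N>\delta$ divisible by $|W|$, and assume that
$c\geq2N$. Let $\cm'_0$ be given by Proposition \ref{special} with
$m=c-2N$. Denote by $\Lambda_\chi$ the set of weights of $T$ which restrict
to $\chi$ on $Z(G)$. It is a coset of the root lattice, stable under $W$.

\begin{proposition}\label{lower}
Let $Q\subset W$ be a subgroup having an orbit of long roots whose
cardinality divides $c$. Suppose that $d$ divides the cardinality of every
$Q$-orbit in $\Lambda_\chi$. Then $d$ divides the index of $\alpha_\chi$ on
$\cm'_0$.
\end{proposition}

\begin{proof}
Let $\nu$ be the index. There is a vector bundle of rank $\nu$ and weight
$\chi$ on a dense open substack of $\fv'_0$. Its pull-back is a bundle on a
dense open substack of $\fu_0$. Choose an open substack $\fu_1\subset\fu_0$
of finite type which contains the image of $j$. Coherent sheaves extend
from open substacks of noetherian stacks \cite[Chapter 15]{LMB}. Extending,
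and taking the part of weight $\chi$, we get a coherent sheaf $\mathcal F$
on $\fu_1$ of rank $\nu$ and weight $\chi$.

Since $\fu_1$ is smooth and irreducible, $\mathcal F$ is a perfect complex
of constant rank $\nu$. The cohomology sheaves of $Lj^*{\mathcal F}$ are
therefore finitely many $(G\times\Sigma)$-equivariant coherent sheaves of
weight $\chi$ on $Y^\circ$, and the alternating sum of their ranks is
$\nu$.

The open subset of $Y^\circ$ on which all base points lie in $S_2$ is also
an invariant open subset of the smooth variety
\[
\ol Y\,=\,(S_2\times\ol\Omega)^{m+N},
\]
where $\ol\Omega$ is the line bundle \eqref{obar}. Extend the above sheaves
from this open subset to equivariant coherent sheaves of weight $\chi$ on
$\ol Y$. Their alternating sum is an equivariant $K$-theory class $\xi$ on
$\ol Y$, of rank $\nu$ and weight $\chi$.

The zero section of $\ol\Omega$ contains the $T$-fixed points $vL$, for
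$v\in W$. They correspond $W$-equivariantly to the long roots $v\theta$.
Let $O$ be the given orbit of $Q$. Its cardinality divides both $c$ and
$|W|$, and hence both $m$ and $N$. Fix $x\in S_2$. Let $y\in\ol Y$ be the
point all of whose base points are $x$, and whose coordinates in
$\ol\Omega$ list the set $O$ exactly $m/|O|$ times in the first $m$ places
and $N/|O|$ times in the last $N$ places.

Let $N_Q\subset N_G(T)$ be the inverse image of $Q$. Its action on $O$
defines a homomorphism $N_Q\to\Sigma$, trivial on $T$, whose graph in
$G\times\Sigma$ fixes $y$. As $\ol Y$ is smooth, the derived fibre of $\xi$
at $y$ is a virtual representation of $N_Q$, of dimension $\nu$ and with
central character $\chi$. Its $T$-weights lie in $\Lambda_\chi$, and their
multiplicities are constant on $Q$-orbits. Hence $d$ divides $\nu$.
\end{proof}

\begin{lemma}\label{orbits}
In each case of Theorem \ref{thm2} there is a subgroup $Q\subset W$
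satisfying the hypotheses of Proposition \ref{lower} with $d=i(\chi,c)$.
\end{lemma}

\begin{proof}
For the classical groups we use the usual coordinates
$\varepsilon_1,\varepsilon_2,\dots$ on weights.

\smallskip\noindent\textit{The group $\SL(n)$.}
Put $h=\gcd(n,c)$, and let $Q$ be generated by a product $v$ of $n/h$
disjoint $h$-cycles. All its orbits have cardinality dividing $c$. A weight
in $\Lambda_\chi$ is represented by a vector $\lambda\in\bz^n$ with
coordinate sum $j$. Suppose that its orbit has $s$ elements. Since $v^s$
preserves the sum, it fixes the vector $\lambda$ itself. The cycles of
$v^s$ have length $h/s$, so $h/s$ divides $j$. Thus $h/\gcd(h,j)$ divides
$s$.

\smallskip\noindent\textit{The group $\Sp(2n)$.}
Put $h=\gcd(2n,c)_{(2)}$; we may assume that $h\geq2$. Let $Q$ be generated
by a product of $2n/h$ disjoint negative cycles of length $h/2$. It is
cyclic of order $h$, and its element of order two is $-1$. So every
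non-zero weight has an orbit of cardinality $h$.

\smallskip\noindent\textit{The spin and half-spin characters.}
The sign changes in $W$ form a group of order $2^r$. It acts freely on
$\Lambda_\chi$, because all coordinates of these weights lie in
$\frac12+\bz$. According as $\gcd(4,c)$ is $4$, $2$ or $1$, let $Q$ be this
whole group, the subgroup in which the first two signs are equal, or the
subgroup in which both are $+1$. Then $|Q|=2^{r-2}\gcd(4,c)$, and the orbit
of $\varepsilon_1+\varepsilon_2$ has $\gcd(4,c)$ elements.

\smallskip\noindent\textit{The vector character of $\Spin(2n)$.}
Here $\Lambda_\chi$ consists of the vectors in $\bz^n$ with odd sum. Put
$h=\gcd(n,c)_{(2)}$, so that $d=2h$.

If $h=1$, let $Q$ be the $2$-group generated by the reflection in
$\varepsilon_1+\varepsilon_2$ and the even sign changes of
$\varepsilon_3,\dots,\varepsilon_n$. As $n\geq4$, its fixed vectors are the
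multiples of the root $\varepsilon_1-\varepsilon_2$. None of them lies in
$\Lambda_\chi$, so all orbits in $\Lambda_\chi$ have even cardinality.

If $h\geq2$, group the coordinates into $n/2$ consecutive pairs. Let $Q'$
be generated by the reflections in the mutually orthogonal roots
$\varepsilon_{2i-1}\pm\varepsilon_{2i}$. Let $v$ permute the pairs in
cycles of length $h/2$, and put $Q=Q'\rtimes\langle v\rangle$. The orbit of
$\varepsilon_1-\varepsilon_2$ has $h$ elements. For
$\lambda\in\Lambda_\chi$, consider the set of $i$ such that
$\lambda_{2i-1}+\lambda_{2i}$ is odd. This set is unchanged by $Q'$. It has
odd cardinality, so no non-trivial power of $v$ preserves it. Hence the
stabiliser of $\lambda$ lies in $Q'$. For $i$ in the set, both numbers
$\lambda_{2i-1}\pm\lambda_{2i}$ are non-zero, so the index of the
stabiliser in $Q'$ is divisible by $4$. The cardinality of the orbit is
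therefore divisible by $4\cdot h/2=2h$.

\smallskip\noindent\textit{The group $E_6$.}
Normalise the roots to have square length $2$, and choose a subsystem
$A_2\times A_2\times A_2$. A weight $\lambda\in\Lambda_\chi$ has
$(\lambda,\lambda)\equiv\frac43 \bmod 2$. A weight of $A_2$ has even square
length if it lies in the root lattice, and square length
$\frac23 \bmod 2$ otherwise. So exactly two of the three components of
$\lambda$ lie outside the root lattice of $A_2$. In particular, these two
are non-zero.

Let $Q'=(\bz/3)^3$ be generated by the rotations of the three planes. If
$3\nmid c$, let $Q$ be the product of two of its factors. It fixes a root,
and its orbits in $\Lambda_\chi$ have cardinality divisible by $3$. If
$\gcd(9,c)=3$, let $Q=Q'$. It has an orbit of three roots, and its orbits
in $\Lambda_\chi$ have cardinality divisible by $9$.

If $9\mid c$, let $Q\supset Q'$ be a Sylow $3$-subgroup of $W$. It has order
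$81$, so it normalises $Q'$ and permutes the three planes. The subgroup
preserving each plane is a $3$-subgroup of $\Aut(A_2)^3$, and hence is
$Q'$. So the elements outside $Q'$ permute the planes cyclically, and a
root of the subsystem has an orbit of cardinality $9$. Such an element
cannot fix $\lambda$, since exactly one component of $\lambda$ lies in the
root lattice. Hence the orbits in $\Lambda_\chi$ have cardinality divisible
by $27$.

\smallskip\noindent\textit{The group $E_7$.}
Choose mutually orthogonal roots $\beta_1,\dots,\beta_7$. For
$\lambda\in\Lambda_\chi$ we have $(\lambda,\lambda)\equiv\frac32\bmod 2$,
so
\[
\textstyle\sum_i(\lambda,\beta_i)^2\,=\,2(\lambda,\lambda)\,\equiv\,3\bmod4 .
\]
Thus at least three of the integers $(\lambda,\beta_i)$ are non-zero. If
$c$ is even, let $Q$ be generated by the seven reflections. It has the
orbit $\{\pm\beta_1\}$, and its orbits in $\Lambda_\chi$ have cardinality
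divisible by $8$. If $c$ is odd, omit the reflection in $\beta_1$. Then
$\beta_1$ is fixed, and the cardinalities are divisible by $4$.
\end{proof}

Lemma \ref{upper}, Proposition \ref{lower} and Lemma \ref{orbits} prove
Theorem \ref{thm2} for all $c\geq2(\delta+|W|)$. The component in the
statement is the closure of $\cm'_0$.

A $Z(G)$-gerbe over a field containing $\bc$ is trivial if and only if all
its classes $\alpha_\chi$ vanish. The table therefore gives the following.

\begin{corollary}
Let $G$ be almost simple and simply connected, and let $c$ be sufficiently
large. Some dense open subset of $\cm'_S(G,0,c)_{\rm red}$ has a universal
bundle if and only if one of the following holds:
\begin{enumerate}
\item $G$ is of type $G_2$, $F_4$ or $E_8$;
\item $G=\SL(n)$ and $\gcd(n,c)=1$;
\item $G=\Sp(2n)$ and $c$ is odd.
\end{enumerate}
\end{corollary}

\end{document}
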